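\documentclass[12pt,british]{article}
\usepackage{babel,amsmath,amssymb,amsthm,enumerate,geometry}
\usepackage[utf8]{inputenc}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\K}{\mathbb{K}^2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hS}{\widehat S}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{The Borsuk-Ulam property for homotopy classes of maps\\ from surfaces of large genus to the Klein bottle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a closed surface with a free involution $\tau$, and let $\K$ be the Klein bottle. A class $\beta\in[M,\K]$ has the \emph{Borsuk-Ulam property} if each of its representatives identifies the two points of some orbit of $\tau$. We determine these classes for all but finitely many surfaces $M$ and for all free involutions. If $M$ is orientable of genus $g\geq 36$, then $\beta$ has the property if and only if either its Nielsen number is non-zero, or an explicit invariant $\kappa(\beta)$ is non-zero and a certain cohomology class has divisibility at least $g$. The second alternative is an obstruction that Nielsen theory does not detect. If $M$ is non-orientable and $\chi(M)\leq-70$, similar inequalities decide every class outside a window of bounded width, and an algorithm decides the others. In the same way, we determine which pairs of maps from a surface of large genus to $\K$ can be made coincidence free.
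\end{abstract}

\section{Introduction}

The theorem of Borsuk and Ulam~\cite{Bo} says that no map $\mathbb{S}^n\to\R^n$ separates every pair of antipodal points. The same question may be asked for any space $M$ with a free involution $\tau$ and any target. When source and target are closed surfaces, Gon\c{c}alves and Guaschi~\cite{GG} found all cases in which every map identifies some orbit of $\tau$. In the other cases the answer may depend on the homotopy class of the map. Following Gon\c{c}alves, Guaschi and Laass~\cite{GGL1}, we say that a homotopy class $\beta$ has the \emph{Borsuk-Ulam property} with respect to $\tau$ if every $f\in\beta$ satisfies $f(x)=f(\tau(x))$ for some $x\in M$.

These authors posed the problem of classifying such classes for all closed surfaces. They solved it for self-maps of the torus and of the Klein bottle $\K$ in~\cite{GGL1}, and for maps from the torus to $\K$ in~\cite{GGL2,GGL3}. Their proofs analyse equations in the $2$-string braid group of the target. We know of no classification for maps to $\K$ from any surface of negative Euler characteristic.

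In this paper we solve the problem for the target $\K$ and all but finitely many sources. Surfaces called $M$ are closed and connected. Write $\pi_1(\K)=\langle a,b\mid bab^{-1}=a^{-1}\rangle$, and let $\xi\in H^1(\K;\Z)$ be the exponent of $b$. For $f\in\beta$, put $e=f^*\xi-\tau^*f^*\xi\in H^1(M;\Z)$. The answer involves three invariants, all computable from the homomorphism induced by $f$.
\begin{itemize}
\item $m=m(\beta)\geq0$ is the divisibility of $e$, with $m=0$ if $e=0$.
\item $N=N(\beta)$ is the number of essential Nielsen classes of orbits identified by $f$. It is a version, with twisted coefficients, of the number introduced by Cotrim and Vendr\'uscolo~\cite{CV}.
\item $\kappa=\kappa(\beta)\in\{0,1,2\}$ is defined in Section~\ref{levels}. For orientable $M$ it is as follows. If a loop in $\ker e$ has images $a^{k_1}b^n$ and $a^{k_2}b^n$ under $f$ and $f\tau$, assign to it the isometry $s\mapsto(-1)^ns+(k_1,k_2)$ of $\R^2$. These isometries form a group $D$. Let $\gamma\in D^{\rm ab}$ be the class of a simple closed curve dual to $e/m$, with $\gamma=0$ if $m=0$. Then $\kappa=2$ if $\gamma\neq0$ and $D$ contains no half-turn with $k_1+k_2$ odd, and $\kappa=0$ otherwise.
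\end{itemize}

\begin{theorem}\label{th1}
Let $M$ be orientable of genus $g\geq36$, and let $\tau$ be any free involution of $M$. A class $\beta\in[M,\K]$ has the Borsuk-Ulam property if and only if either $N\neq0$, or $\kappa\neq0$ and $m\geq g$.
\end{theorem}

\begin{theorem}\label{th2}
Let $\tau$ be a free involution of a surface $M$, orientable or not, and let $\beta\in[M,\K]$.
\begin{enumerate}[(a)]
\item If $N\neq0$, or if $\kappa\neq0$ and $-\chi(M)<\kappa m$, then $\beta$ has the Borsuk-Ulam property.
\item If $N=0$ and $-\chi(M)\geq\kappa m+48$, then $\beta$ does not have it.
\item There is an algorithm that decides whether $\beta$ has the property, for all $M$, $\tau$ and $\beta$ with $\chi(M)\leq-70$.
\end{enumerate}
\end{theorem}

The method also applies to the classical problem of removing the coincidences of two maps~\cite{BGZ}. For the target $\K$, Gon\c{c}alves and Kelly~\cite{GK} studied the case where one map is constant, and proved that the Nielsen number is sharp when the source is $\K$. We define $m$, $N$ and $\kappa$ for a pair $(f_1,f_2)$ by putting it in place of $(f,f\tau)$. Then $N$ is the Nielsen coincidence number, in the form of~\cite{DJ}.

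\begin{theorem}\label{th3}
Theorems~\ref{th1} and~\ref{th2} hold for pairs of maps $f_1,f_2\colon M\to\K$, with ``cannot be deformed to be coincidence free'' in place of ``has the Borsuk-Ulam property'', and with $19$, $24$, $35$ in place of $36$, $48$, $70$.
\end{theorem}

Jiang~\cite{Ji} showed that the Nielsen number is not a complete obstruction for hyperbolic targets. The inequality above shows that this already happens for a flat target, and that it persists in arbitrarily large genus.

\begin{corollary}\label{cor}
Each orientable surface of odd genus $g\geq3$ has a free involution for which infinitely many classes of maps to $\K$ have $N=0$ and the Borsuk-Ulam property. Each orientable surface of genus $g\geq2$ has infinitely many classes of pairs of maps to $\K$ with $N=0$ that cannot be made coincidence free.
\end{corollary}

We have not tried to optimise the constants. For the finitely many surfaces with $-70<\chi(M)<0$, we obtain only parts~(a) and~(b) of Theorem~\ref{th2}.

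The paper is organised as follows. In Section~\ref{prelim} we restate the problem as that of moving an equivariant surface in $\R^3$ off a stack of horizontal lines whose direction alternates from one level to the next. In Section~\ref{poly} we show that, in large genus, such a surface is determined by its Euler characteristic and a homology class. This allows us to replace it by a model built level by level. The level curves are studied in Section~\ref{levels}, where $\kappa$ appears as the Euler characteristic that must be spent in passing from one level to the next. Theorem~\ref{th1} is proved in Section~\ref{proof1}, and the remaining results in Section~\ref{proof2}.

\section{Preliminaries and generalities}\label{prelim}

Write $\K=\R^2/\Gamma$, where $\Gamma$ is generated by $a(s,r)=(s+1,r)$ and $b(s,r)=(-s,r+1)$. The group $W=(\Gamma\times\Gamma)\rtimes\langle\sigma\rangle$ acts on $\R^2\times\R^2$, with $\sigma$ exchanging the factors.

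We treat two settings together. In the \emph{Borsuk-Ulam setting}, let $S=M/\tau$. A lift of $(f,f\tau)$ to the universal covers is equivariant for a homomorphism $\rho\colon\pi_1(S)\to W$ with $\rho^{-1}(\Gamma\times\Gamma)=\pi_1(M)$. In the \emph{coincidence setting}, let $S=M$ and $\rho=(f_{1\#},f_{2\#})$. Any two $\rho$-equivariant maps are joined by a straight-line homotopy. So these maps are exactly the lifts of the pairs $(f',f'\tau)$ with $f'\in\beta$, or of the pairs homotopic to $(f_1,f_2)$.

Use the coordinates $s=(s_1,s_2)$, $t=r_1-r_2$ and $r_1+r_2$ on $\R^2\times\R^2$. The group $W$ preserves the splitting into the $(s,t)$-space $\R^3$ and the last coordinate line. It induces on $\R^3$ the group $G$ of maps $(s,t)\mapsto(Bs+k,\eta t+n)$, where $k\in\Z^2$, $n\in\Z$, $\eta=\pm1$, and
\begin{equation}\label{G}
\begin{array}{c|cc}
 & n\text{ even} & n\text{ odd}\\ \hline
\eta=1 & Bs=\pm(s_1,s_2) & Bs=\pm(-s_1,s_2)\\
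\eta=-1 & Bs=\pm(s_2,s_1) & Bs=\pm(-s_2,s_1).
\end{array}
\end{equation}
We call an element \emph{even} or \emph{odd} according to the parity of $k_1+k_2$. Parity and $\eta$ are homomorphisms on $G$. The preimage of the diagonal of $\K\times\K$ is $L\times\R$, where $L\subset\R^3$ is the union of the lines
\[
\{t=j,\ p_j=l\},\qquad j,l\in\Z,\qquad\text{with } p_j=s_1-(-1)^js_2 .
\]

Let $\Pi\subset G\times\{\pm1\}$ be the image of $\pi_1(S)$ under $\rho$ and the orientation character. Let $w\colon\Pi\to\{\pm1\}$ be the second projection, and let $\hS\to S$ be the connected covering with deck group $\Pi$. An element $z\in\Pi$ is \emph{two-sided} if $w(z)=1$ and \emph{one-sided} otherwise. The discussion above proves the following.

\begin{lemma}\label{reform}
The class $\beta$ does not have the Borsuk-Ulam property (resp.\ the pair can be made coincidence free) if and only if there is a $\Pi$-equivariant map $\hS\to\R^3\setminus L$.
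\end{lemma}

Let $T$ be the group induced by $\Pi$ on the $t$-line, and let $D=\ker(\Pi\to T)$. The translations in $T$ form the group $m\Z$. Put $h=m/2$ in the Borsuk-Ulam setting and $h=m$ in the coincidence setting. If $m>0$, then $T$ is infinite dihedral in the first setting and infinite cyclic in the second, and $h$ is the length of a fundamental interval.

Let $P$ be a group and $\omega\colon P\to\{\pm1\}$ a homomorphism. A \emph{$(P,\omega)$-manifold} is an oriented, possibly disconnected, smooth manifold $X$ with a free, properly discontinuous, cocompact action of $P$, in which $z$ preserves the orientation if and only if $\omega(z)=1$. It is \emph{closed} if it has no boundary. For a surface we put $\|X\|=-\chi(X/P)$. We often omit $\omega$ when it is $w$. Thus $\hS$, once oriented, is a closed connected $\Pi$-surface. We use three standard facts.
\begin{enumerate}[(B1)]
\item For $n=1,2$, the bordism group of closed $n$-dimensional $(P,\omega)$-manifolds is $H_n(P;\Z^\omega)$, because oriented bordism vanishes in dimensions $1$ and $2$. For bordant closed surfaces the numbers $\|X\|$ have the same parity.
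\item Each $z\in\ker\omega$ defines a $(P,\omega)$-curve, the \emph{loop} $z$, whose quotient is a circle with monodromy $z$. The map $z\mapsto[z]$ is a homomorphism from $\ker\omega$ onto $H_1(P;\Z^\omega)$, and $[yzy^{-1}]=\omega(y)[z]$.
\item Let $P'\subset P$ have index two, and let $y\notin P'$. As a $P'$-curve, the loop $z$ is the loop $z^2$ if $z\notin P'$. It is the union of the loops $z$ and $(yzy^{-1})^{\omega(y)}$ if $z\in P'$.
\end{enumerate}
We write $\alpha=[\hS]\in H_2(\Pi;\Z^w)$.

\section{Surfaces with polycyclic monodromy}\label{poly}

A \emph{trivial handle} of a $(P,\omega)$-surface $X$ is a one-holed torus in $X/P$ with trivial monodromy. \emph{Stabilisation} replaces a disc of $X/P$ by a trivial handle, and \emph{destabilisation} is the reverse operation. Both preserve the bordism class and the connectedness of $X$. If $X/P$ is connected, the stabilisation is unique up to isomorphism.

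In this section we assume that $\ker\omega$ has a subnormal series with $\nu$ cyclic factors. For $P=D$ we may take $\nu=3$, since $D\cap\ker w$ embeds in $\Z^2\rtimes\Z_2$. For $P=\Pi$ we may take $\nu=5$.

\begin{lemma}\label{handle}
Every one-holed orientable subsurface of genus $\nu+1$ of $X/P$ contains a trivial handle.
\end{lemma}

\begin{proof}
Its monodromy lies in $\ker\omega$. A homomorphism from the fundamental group of a one-holed orientable surface of genus $n$ to a cyclic group lifts to $\Z$. The lift is a multiple of the intersection number with a non-separating simple curve, so it vanishes on a one-holed subsurface of genus $n-1$. Apply this once for each factor of the series.
\end{proof}

The first step of the next proof is Livingston's argument~\cite{Liv}; see also~\cite{DT,FP}. The second follows the method that Putman~\cite{Pu1,Pu2} used for abelian and finite groups on orientable surfaces. What we need is a bound that depends only on $\nu$ and covers non-orientable quotients.

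\begin{theorem}\label{class}
Let $X$ and $X'$ be closed connected $(P,\omega)$-surfaces with $[X]=[X']$ and $\|X\|=\|X'\|\geq4\nu+3$. Then $X$ and $X'$ are equivariantly diffeomorphic.
\end{theorem}

\begin{proof}
\emph{Step 1: $X$ and $X'$ have a common iterated stabilisation.} Choose a bordism with connected quotient, and decompose this quotient relative to $X/P$ using only $1$- and $2$-handles. The middle level is obtained from each of $X$ and $X'$ by attaching $1$-handles equivariantly. Since $X$ is connected, one foot of a lifted handle can be slid along a path in $X$ until it is next to the other foot. The result is oriented, so attaching the handle is a stabilisation. The same holds for $X'$. The two numbers of handles are equal because $\|X\|=\|X'\|$.

\emph{Step 2: cancellation.} It remains to show that if $Y$ is closed and connected and $\|Y\|\geq4\nu+5$, then all destabilisations of $Y$ are isomorphic. This is clear for two disjoint trivial handles, since both results are the stabilisation of the surface obtained by removing both.

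The surface $\Sigma=Y/P$ contains disjoint one-holed orientable subsurfaces $U_1$, $U_2$ of genus $\nu+1$ such that its mapping class group is generated by elements that are each supported away from $U_1$ or away from $U_2$. Indeed, if $\Sigma$ is orientable, it has at least $2\nu+3$ handles. Use Lickorish's twists~\cite{Lic}, each of which involves at most two consecutive handles, and take the first and the last $\nu+1$ handles. If $\Sigma$ is non-orientable, it has at least $4\nu+7$ crosscaps. By~\cite[Section~3]{PS}, there are generators that each involve two consecutive crosscaps or the first four. Take $U_1$ and $U_2$ inside discs containing the first and the last $2\nu+3$ crosscaps.

Let $\phi$ be a diffeomorphism of $\Sigma$, preserving orientation if $\Sigma$ is orientable. By Lemma~\ref{handle}, both $\phi(U_1)$ and $\phi(U_2)$ contain trivial handles. Hence all trivial handles contained in either of them give the same destabilisation $Y_\phi$. If $\psi$ is one of the generators, then $\phi\psi(U_i)=\phi(U_i)$ for some $i$, so $Y_{\phi\psi}\cong Y_\phi$. Thus $Y_\phi$ does not depend on $\phi$. By the classification of surfaces, every trivial handle lies in some $\phi(U_1)$.
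\end{proof}

\section{Level curves and the invariants $N$ and $\kappa$}\label{levels}

Call $x\in\R$ a \emph{marked height} if it is an integer or the centre of a reflection in $T$. A marked height that is not such a centre is \emph{ordinary}. Let $E\subset\frac12\Z$ be the set of marked heights, and let $\Pi_x$ be the stabiliser of $x$. Each component of $\R\setminus E$ has stabiliser $D$.

A \emph{height function} on a closed $\Pi$-surface $X$ is a smooth equivariant map $t\colon X\to\R$ for which all marked heights are regular values. The level $t^{-1}(x)$ is a $(\Pi_x,w\eta)$-curve. We denote its class by $\gamma_x\in H_1(\Pi_x;\Z^{w\eta})$. By the Thom isomorphism, the equivariant homology sequence of the pair $(\R,\R\setminus E)$ reads
\begin{equation}\label{seq}
\bigoplus_{(\R\setminus E)/T}H_2(D;\Z^w)\longrightarrow H_2(\Pi;\Z^w)\longrightarrow\bigoplus_{x\in E/T}H_1(\Pi_x;\Z^{w\eta}).
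\end{equation}
The first sum is over orbits of components, and the second map sends $[X]$ to $(\gamma_x)$. As $D$-curves, all regular levels of all equivariant functions on $X$ are bordant. We denote their common class by $\gamma\in H_1(D;\Z^w)$. If $m=0$, then $t$ is bounded and $\gamma=0$. Unless we say otherwise, $\gamma_x$ and $\gamma$ refer to $\hS$.

For $j\in\Z$, the group $\Pi_j$ acts on the line with coordinate $p_j$, preserving $\Z$. An element of $\Pi_j$ is \emph{good} (at height $j$) if it fixes a point of $\Z+\frac12$ on this line. The \emph{circles} of a height function $t$ are the components of $t^{-1}(\Z)/\Pi$. We call $t$ a \emph{layering} if, for every $j\in\Z$, the stabiliser of each component of $t^{-1}(j)$ consists of good elements.

\begin{lemma}\label{layer}
There is an equivariant map $X\to\R^3\setminus L$ if and only if $X$ has a layering.
\end{lemma}

\begin{proof}
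Given such a map, perturb it so that its last coordinate is a height function. Each component of $t^{-1}(j)$ is sent into a strip $l<p_j<l+1$, so its stabiliser fixes $l+\frac12$. Conversely, given a layering, define $s$ equivariantly on $t^{-1}(\Z)$ so that each component goes into an invariant line $p_j=l+\frac12$. Then extend $s$ equivariantly to $X$. Both steps are possible because the action on $X$ is free, and lines and planes are contractible.
\end{proof}

Let $F\colon\hS\to\R^3$ be equivariant and transverse to $L$, and let $\ell$ be a line of $L$ with stabiliser $\Pi_\ell$. The \emph{index} of $\ell$ is the signed number of points of $F^{-1}(\ell)/\Pi_\ell$. It is taken in $\Z$ if $\Pi_\ell$ preserves intersection signs, and in $\Z_2$ otherwise. It does not depend on $F$. The \emph{Nielsen number} $N$ is the number of $\Pi$-orbits of lines with non-zero index. In particular, $N=0$ if $\hS$ has a layering.

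\begin{lemma}\label{nielsen}
We have $N=0$ if and only if, for every $j\in\Z$, the class $\gamma_j$ is a sum of classes of good loops. In this case $\gamma_j$ is represented by one or two good loops.
\end{lemma}

\begin{proof}
Let $\Pi_j$ act on the $p_j$-line $\R$, and use coefficients $\Z^{w\eta}$. The indices at height $j$ count the zeros of the functions $p_j-l$ on the level curve. So they are the components of the image of $\gamma_j$ under the second map of the exact sequence
\[
H_1^{\Pi_j}(\R\setminus\Z)\longrightarrow H_1(\Pi_j)\longrightarrow H_1^{\Pi_j}(\R,\R\setminus\Z).
\]
The first group is the sum of the first homology groups of the stabilisers of points of $\Z+\frac12$, one for each orbit. Such a stabiliser is either the kernel of the action or an extension of it by a reflection, and the latter occurs for at most two orbits. So two stabilisers suffice to generate the image, and (B2) completes the proof.
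\end{proof}

By~\eqref{G}, an element $z\in D$ acts on the $s$-plane as a \emph{translation} or a \emph{half-turn}. We write $\varepsilon(z)=1$ or $-1$ accordingly, and call $z$ \emph{reversing} if $\varepsilon(z)w(z)=-1$. Let $A=\ker\varepsilon$. This is an abelian group. Each half-turn has order two and acts on $A$ by inversion. We regard $\Lambda=A\cap\ker w$ as a subgroup of $\Z^2$. Let $u$ and $v$ be generators, possibly trivial, of $\Lambda\cap\Z(1,1)$ and $\Lambda\cap\Z(1,-1)$. A two-sided element of $D$ is good at an even (resp.\ odd) height if and only if it is an odd half-turn or a power of $u$ (resp.\ of $v$). We define
\[
\kappa=\begin{cases}
0&\text{if $\gamma=0$, or if $D$ contains a two-sided odd half-turn;}\\
1&\text{otherwise, if $uv=y^2$ for some one-sided $y\in D$;}\\
2&\text{in all other cases.}
\end{cases}
\]
If $M$ is orientable, then $w$ is trivial on $D$, and this is the definition given in the introduction.

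\begin{lemma}\label{convert}
Suppose that $\kappa\neq0$.
\begin{enumerate}[(a)]
\item Let $Y$ be a $D$-cobordism with connected quotient between a union of loops that are powers of $u$ and a union of loops that are powers of $v$. If the common class of the two ends is non-zero, then some loop in $Y/D$ has reversing monodromy, and $\|Y\|\geq\kappa$.
\item If $N=0$, then $D$ contains a reversing element, $\gamma=[u]=[v]$ has order two, and $uv$ is a square in $A$. For all odd $i$ and $l$ there is a $D$-cobordism $Y$ between the loops $u^i$ and $v^l$, with connected quotient and $\|Y\|=\kappa$.
\end{enumerate}
\end{lemma}

We call the cobordism constructed for part~(b) a \emph{converter}.

\begin{proof}
(a) On $D'=\ker(\varepsilon w)$, the translation part $k$ is a crossed homomorphism for the action of $w$ on $\Z^2$. It therefore induces a homomorphism $H_1(D';\Z^w)\to\Z^2$ that sends $[\lambda]$ to $\lambda$ for $\lambda\in\Lambda$. Suppose that the monodromy of $Y$ lies in $D'$. Then $Y$ is induced from a $D'$-cobordism, whose ends have classes $[u^i]$ and $[v^l]$. Hence $u^i=v^l$, so both are trivial, contrary to the hypothesis. Thus the monodromy contains a reversing element. By (B2), it follows that $2[\lambda]=0$ for all $\lambda\in\Lambda$.

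The surface $Y/D$ is not planar, since otherwise its monodromy would be generated by boundary loops and would lie in $\Lambda$. It has at least two boundary circles. So $\|Y\|\geq1$, with equality only for a M\"obius band with one hole. In that case $y^2=u^iv^l\neq1$ for a one-sided $y$ and odd $i$, $l$. Then $y\in A$, and the square of $yu^{(1-i)/2}v^{(1-l)/2}$ is $uv$. Hence $\kappa=1$.

(b) By Lemma~\ref{nielsen} and (B3), applied at heights $0$ and $1$, we have $\gamma=[u^i]=[v^l]$ for some $i$, $l$. Part~(a) gives a reversing element $d$, and so $\gamma=[u]=[v]$ has order two. Since $D=A$ or $D=A\rtimes\Z_2$, the projection $A\to A/A^2$ extends to $D$. It induces a map $H_1(D;\Z^w)\to A/A^2$, so $uv\in A^2$.

For any odd $i$, $l$, we may now write $u^iv^{-l}=y^2$ with $y\in A$. If $\kappa=1$, we can take $y$ one-sided, and this relation defines a M\"obius band with one hole. If $\kappa=2$, then $y$ is two-sided. If $d$ is a one-sided translation, the relation $u^iv^{-l}=d^2(d^{-1}y)^2$ defines a Klein bottle with two holes. If $d$ is a two-sided half-turn, the relation $u^iv^{-l}=[y,d]$ defines a torus with two holes.
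\end{proof}

\section{Proof of Theorem~\ref{th1}}\label{proof1}

We begin with the obstruction. A layering is \emph{minimal} if it has the least possible number of circles.

\begin{lemma}\label{minimal}
If $\gamma\neq0$, no circle of a minimal layering of $\hS$ has trivial monodromy. The same holds when $\hS$ is regarded as a surface for the group $\Pi\cap\ker\eta$.
\end{lemma}

\begin{proof}
Compress along such a circle. We obtain a surface $X$ with a layering that has one circle fewer, and $X$ has the same class $\gamma$. We recover $\hS$ by attaching a $1$-handle along two discs $\Delta_1,\Delta_2\subset X$ and their translates.

Each component of the quotient of $X$ contains the image of $\Delta_1$ or of $\Delta_2$. So we may suppose that $\Delta_1$ lies in a component $Z$ of $X$ whose orbit has non-zero class $\gamma$. The stabiliser of $Z$ has infinite image in $T$. Otherwise the orbit of $Z$ would carry an equivariant function with discrete image, and hence with an empty level. It follows that $t(Z)=\R$.

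Slide $\Delta_1$ in $Z$ until both discs have heights in the same interval $(j,j+1)$, and extend $t$ over the handle with values in this interval. Sliding does not change the isomorphism type of the resulting surface. We thus get a layering of $\hS$ with fewer circles, a contradiction. The proof for the subgroup is the same.
\end{proof}

\begin{proposition}\label{lower}
If $\hS$ has a layering and $\kappa\neq0$, then $-\chi(M)\geq\kappa m$. Equivalently, $\|\hS\|\geq\kappa h$.
\end{proposition}

\begin{proof}
Take a minimal layering for the group $\Pi\cap\ker\eta$. The quotient is $M$, and this group acts on the $t$-line as $m\Z$. The circles cut $M$ into the $m$ surfaces $t^{-1}[j,j+1]/D$, for $0\leq j<m$. No component of these surfaces is closed, and by Lemma~\ref{minimal} none is a disc. So all components have $\chi\leq0$. Since $\gamma\neq0$, each of the $m$ surfaces has a component whose lower boundary has non-zero class. By Lemma~\ref{convert}(a), this component has $\chi\leq-\kappa$.
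\end{proof}

We now construct layerings. If $T$ fixes a point outside $\Z$, a small perturbation of a constant function is a layering, so we exclude this case. If $m>0$, let $J$ be a fundamental interval of $T$ with marked endpoints, which are reflection centres if $T$ is dihedral. If $m=0$, then $T$ is generated by the reflection in an integer $x_0$, and we put $J=[x_0,x_0+1]$. Let $x_0<\dots<x_n$ be the marked heights in $J$.

Choose a $(\Pi_{x_i},w\eta)$-curve $C_i$ in each class $\gamma_{x_i}$. If $T$ is infinite cyclic, we require $C_n$ to be the translate of $C_0$. If $m=0$, we require $C_n$ to be empty; this is possible because rescaling $t$ about $x_0$ shows that $\gamma_x=0$ for all $x\neq x_0$. As $D$-curves, all the $C_i$ have class $\gamma$, so we may choose $D$-cobordisms $Y_i$ from $C_{i-1}$ to $C_i$. The translates of the $Y_i$ under $\Pi$ fit together into a closed $\Pi$-surface $X$, which we call a \emph{model}. It has a height function with levels $C_i$, and this is a layering if the curves at integer heights consist of good loops. By construction and by~\eqref{seq},
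\begin{equation}\label{model}
\|X\|=\sum_{i=1}^n\|Y_i\|,\qquad \alpha-[X]\in\operatorname{im}\bigl(H_2(D;\Z^w)\to H_2(\Pi;\Z^w)\bigr).
\end{equation}

\begin{lemma}\label{transfer}
Suppose that $\|\hS\|\geq23$, and that some closed connected $\Pi$-surface $X$ with $[X]=\alpha$ and $\|X\|\leq\|\hS\|$ has a layering. Then $\hS$ has a layering.
\end{lemma}

\begin{proof}
By (B1), $\|\hS\|-\|X\|$ is even. Stabilise $X$ away from the circles until the difference is zero, and apply Theorem~\ref{class} with $\nu=5$.
\end{proof}

\begin{proposition}\label{upper}
If $N=0$ and $\|\hS\|\geq\kappa h+24$, then $\hS$ has a layering.
\end{proposition}

\begin{proof}
We build a model. At a reflection centre, let $C_i$ consist of one or two loops, which are good if $x_i\in\Z$. This is possible by (B2) and Lemma~\ref{nielsen}. Call $Y_n$ \emph{free}, and also $Y_1$ if $T$ is infinite dihedral. Every other $Y_i$ joins two consecutive ordinary heights, and there are at most $h$ of them. Apart from the prescribed curve $C_n$, we choose the curves at ordinary heights, and the cobordisms that are not free, as follows.

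If $\kappa\neq0$, use the loops $u$ and $v$ alternately, joined by converters. If $\kappa=0$, use a single curve $C$ that is good at all heights, joined to itself by products. When $\gamma=0$, take for $C$ the trivial loop. Otherwise $D$ contains a two-sided odd half-turn, and every even element of $\Lambda$ is a product of two such half-turns. By Lemma~\ref{nielsen} and (B3), $\gamma=[z]$, where $z$ is a product of two-sided odd half-turns. Then $z$ is either such a half-turn or an even element of $\Lambda$. So we may take for $C$ one or two loops that are odd half-turns.

Choose the free cobordisms arbitrarily. By~\eqref{model}, we can add a closed $D$-surface to $Y_n$ so that $[X]=\alpha$. Attach $1$-handles to make each free $Y_i$ connected, and then destabilise it as often as possible. These operations preserve $[X]$. By Lemma~\ref{handle} with $\nu=3$, the quotient of a free $Y_i$ now has at most three handles or at most eight crosscaps. So $\|Y_i\|$ exceeds its number of boundary circles by at most $6$. By (B3), the free cobordisms have at most $12$ boundary circles in total. Hence $\|X\|\leq\kappa h+24$.

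Finally, $X$ is connected. The free cobordisms are connected, every component of another $Y_i$ meets both of its ends, and all the $C_i$ are non-empty, except for $C_n$ when $m=0$. Lemma~\ref{transfer} now applies.
\end{proof}

When $w$ is trivial on $D$, the additive constant can be removed.

\begin{proposition}\label{sharp}
Suppose that $w$ is trivial on $D$, that $N=0$ and that $\|\hS\|\geq\max(\kappa h,35)$. Then $\hS$ has a layering.
\end{proposition}

\begin{proof}
If $\kappa=0$ or $h<6$, then $\kappa h+24\leq35$, and Proposition~\ref{upper} applies. So let $\kappa\neq0$ and $h\geq6$. By Lemma~\ref{convert}, we have $\kappa=2$ and $D=\Lambda\rtimes\langle d\rangle$ for a half-turn $d$. Moreover, $\Lambda$ has rank two and $u\equiv v\bmod 2\Lambda$. The group $D$ is generated by half-turns, all of which are even, so all its elements are even. Its first homology group is $\Lambda/2\Lambda\oplus\Z_2$.

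We build a model with $\|Y_i\|=2(x_i-x_{i-1})$ for all $i$. At ordinary heights use the loops $u$ and $v$ alternately, joined by converters. Let $x$ be an endpoint of $J$ that is a reflection centre. There are three cases.

\emph{Case 1: $x\in\Z$.} We may suppose that $x$ is even, the odd case being the same with $u$ and $v$ exchanged. Represent $\gamma_x$ by one or two good loops. A good loop in $D$ is a power of $u$, and by (B3) it contributes $0$ to $\gamma$. By~\eqref{G}, a good element of $\Pi_x\setminus D$ acts on the $s$-plane in one of two ways:
\begin{itemize}
\item as $s\mapsto-(s_2,s_1)+k$ with $k_1=k_2$; then it is even and its square is trivial;
\item as $s\mapsto(s_2,s_1)+k$ with $k_1+k_2$ odd; then its square is the translation by $(k_1+k_2)(1,1)$, which is an odd power of $u$.
\end{itemize}
Since $\gamma\neq0$, exactly one loop $z$ is of the second kind. All elements of $\Pi_x\setminus D$ have the same parity, so the other loop, if there is one, is a power $u^l$. Replace the two loops by the single good loop $zu^l$. As a $D$-curve it is a loop that is an odd power of $u$, and a converter joins it to the next height.

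In the other two cases $x\in\Z+\frac12$. By~\eqref{G}, $\Pi_x=\Lambda\rtimes\langle R\rangle$, where $R$ is a rotation of order four of the $s$-plane. We write $\Lambda$ additively, as a free $\Z[\ii]$-module of rank one on which $R$ acts as $\ii$. Then $v=\pm\ii u$, so the congruence $u\equiv v\bmod2\Lambda$ implies that $u,v\in(1+\ii)\Lambda$. Suppose that the adjacent integer height carries $u$, the case of $v$ being the same.

\emph{Case 2: $x\notin\Z$ and $w(R)=1$.} The group $H_1(\Pi_x;\Z^\eta)$ is generated by $[R^2]$ and the classes $[\lambda]$, $\lambda\in\Lambda$. The loop $R^2$ bounds a M\"obius band, and $[\ii\lambda]=-[\lambda]$. So this group is a quotient of $\Lambda/(1+\ii)\Lambda$ and has order at most two. Write $u=(1-\ii)\lambda$. By (B3), the loop $\lambda$ restricts to the loops $\lambda$ and $-\ii\lambda$, whose total class is $\gamma\neq0$. Hence $\gamma_x=[\lambda]$, and a pair of pants joins these two loops to $u$.

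\emph{Case 3: $x\notin\Z$ and $w(R)=-1$.} Now $w\eta$ is trivial on $\Pi_x$, and $H_1(\Pi_x;\Z)=\Lambda/(1+\ii)\Lambda\oplus\Z_4$. Restriction to $D$ sends $[\lambda]$ to $[(1+\ii)\lambda]$ and $[R]$ to $[R^2]$, so its kernel is $\{0,2[R]\}$. Write $u=(1+\ii)\lambda$ and put $R'=\lambda R$, so that $R'^2R^2=u$. The curves $\{R',R\}$ and $\{R',R^{-1}\}$ both restrict to $\{R'^2,R^2\}$, and their classes differ by $2[R]$. So one of them represents $\gamma_x$, and again a pair of pants joins it to $u$.

We now have a model $X$ with a layering and with $\|X\|=2h$. It remains to make $X$ connected and to correct its class. Choose integers $j$, $j+1$, $j+2$ in the interior of $J$. We may suppose that $j$ is even. Since $u$ is primitive in $\Lambda$, there is a basis $\{u,\mu\}$ of $\Lambda$. Construct the two converters between these heights from the half-turns $d$ and $\mu d$, and glue them at a common base point. Their union has monodromy group $D$, so it is connected. The surface $X/D$ is a chain of connected pieces, so it is connected too. Hence $X$ is connected.

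The map $H_2(\Lambda)\to H_2(D)$ is onto, because $H_1(\Z_2;\Lambda)=0$ for the sign action and $H_2(\Z_2;\Z)=0$. So by~\eqref{model}, $\alpha-[X]$ is the class of a torus with monodromy $(u,\mu^l)$ for some $l$. Cut this torus along its loop $u$, cut the cobordism ending at height $j$ along a parallel copy of its boundary loop $u$, and reglue crosswise. This inserts an annulus and adds the class of the torus. It changes neither $\|X\|$, nor the level curves, nor the two converters just constructed. Lemma~\ref{transfer} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
As $M$ is orientable, $w$ is trivial on $D$ and $\kappa\in\{0,2\}$. We have $\|\hS\|=g-1\geq35$ and $2h=m$. By Propositions~\ref{lower} and~\ref{sharp}, $\hS$ has a layering if and only if $N=0$ and either $\kappa=0$ or $m\leq g-1$. Now apply Lemmas~\ref{reform} and~\ref{layer}.
\end{proof}

\section{Proof of Theorems~\ref{th2} and~\ref{th3}}\label{proof2}

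The group $\Pi$ is a subgroup of the virtually abelian group $G\times\{\pm1\}$, given by generators. So its translation lattice and its finite quotient by that lattice are computable. Using a piecewise linear equivariant map $\hS\to\R^3$, we can then compute $m$, $N$, $\gamma$ and $\kappa$. We also use the fact that the homology of a polycyclic group, the induced maps and the classes of given cycles are computable from explicit free resolutions of finite type~\cite{El}.

By Section~\ref{proof1}, the only case with $\|\hS\|\geq35$ that remains to be decided is the following:
\begin{equation}\label{rest}
N=0,\qquad\kappa\neq0,\qquad h\geq6,\qquad w\text{ is non-trivial on }D.
\end{equation}
We assume this until the end of Proposition~\ref{algo}. For $q\geq1$, let $\Lambda_q=\langle u^q,v^q\rangle$. This subgroup is normal in $\Pi$ and has finite index in $D$.

\begin{lemma}\label{inject}
For some $q$, the map $H_2(\Pi;\Z^w)\to H_2(\Pi/\Lambda_q;\Z^w)$ is injective.
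\end{lemma}

\begin{proof}
The group $D$ contains both a reversing element and a one-sided element, and so it contains a one-sided translation. Hence $H_*(A;\mathbb{Q}^w)=0$. Since $A$ is normal in $\Pi$, also $H_*(\Pi;\mathbb{Q}^w)=0$. So $H_2(\Pi;\Z^w)$ is finite, of exponent $n$ say. By the universal coefficient theorem, its elements are separated by finitely many classes in $H^2(\Pi;\Z_n^w)$.

Each such class defines an extension of $\Pi$ by $\Z_n$. This extension is polycyclic, and therefore residually finite~\cite[Chapter~1]{Se}. So it has a normal subgroup of finite index that meets $\Z_n$ trivially, which means that the class is inflated from a finite quotient of $\Pi$. For a suitable $q$, all these finite quotients factor through $\Pi/\Lambda_q$.
\end{proof}

Fix such a $q$. It can be found by trying each value in turn.

\begin{lemma}\label{upgrade}
Let $X$ be a closed $\Pi$-surface with a layering and with connected quotient $\Sigma$. Suppose that its monodromy $\varphi\colon\pi_1(\Sigma)\to\Pi$ is surjective modulo $\Lambda_q$. Then there is a connected $\Pi$-surface with a layering that has the same quotient and the same class as $X$, provided that $[X]=\alpha$.
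\end{lemma}

\begin{proof}
We shall replace $\varphi$ by $\zeta\varphi$, where $\zeta$ is a $1$-cocycle with values in $\Lambda_q$. This changes neither the action on the $t$-line nor, by Lemma~\ref{inject}, the class. Choose an integer $j$ with $[j-1,j+4]\subset J$, and let $i$ be the even one of $j$ and $j+1$. Since $\gamma\neq0$, some circle at height $i$ has monodromy $u^l$ with $l$ odd.

The surface $t^{-1}[i+1,i+3]/D$ has a component whose circles at height $i+2$ have non-zero total class. These circles cut it into pieces. There is a piece below and a piece above height $i+2$ whose boundary at this height has non-zero class. By Lemma~\ref{convert}(a), these two pieces contain loops $r_-$ and $r_+$ with reversing monodromy. Join them, inside the component, by a path $\delta$ that crosses each circle at most once. It crosses at least one circle $C$, say with monodromy $u^{l'}$.

The loop $r_-\delta r_+\delta^{-1}$ has non-reversing monodromy in $D$. So for any integer $n$ it carries a $1$-cycle with coefficient $u^{qn}$ in the local system $\Lambda_q\otimes\Z^w$. Let $\zeta$ represent the Poincar\'e dual class in $H^1(\Sigma;\Lambda_q)$. The cycle crosses $C$ twice, in opposite directions and with opposite coefficients. After fixing the sign of $n$, the new monodromy of $C$ is therefore $u^{l'+2qn}$. The other circles at height $i+2$ still have powers of $u$ as monodromy. The monodromy of every remaining circle is only conjugated by an element of $\Lambda_q$. So $t$ is still a layering.

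Choose $n$ so that $\gcd(l,l'+2qn)=\gcd(l,l',2q)$. This number divides $q$, because $l$ is odd. The image of $\zeta\varphi$ is the stabiliser of a component of the new covering. It surjects onto $T$, so that component contains lifts of our two circles at heights $i$ and $i+2$. Hence the image contains $u^q$.

Now repeat the construction for the odd one of $j$ and $j+1$. This does not change the monodromy of the two circles just used, and it puts $v^q$ in the image. The final monodromy is surjective modulo $\Lambda_q$ and its image contains $\Lambda_q$, so it is surjective.
\end{proof}

\begin{proposition}\label{algo}
If~\eqref{rest} holds and $\|\hS\|\geq35$, one can decide whether $\hS$ has a layering.
\end{proposition}

\begin{proof}
We first bound the number of circles of a minimal layering. By Lemma~\ref{minimal}, no circle bounds a disc. Suppose that two circles cobound an annulus containing no other circle, and lift this annulus to $\hS$. If its two boundary curves have different heights, its monodromy lies in $\langle u\rangle\cap\langle v\rangle=1$, contrary to Lemma~\ref{minimal}. If they have the same height, we can push the annulus across that height and remove both circles. So the circles are essential and pairwise non-parallel, and there are at most $3(2-\chi(S))$ of them.

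Up to diffeomorphism, $S$ has finitely many systems of at most this many disjoint circles. For each system, fix a base point and generators of $\pi_1(S)$. We may assume that the base point has height in $J$. A loop that crosses the system $n$ times changes the height by at most $n+1$. So there are only finitely many possibilities for the monodromy in $T$ and the heights of the circles, and we can list those that come from a height function. As $D/\Lambda_q$ is finite, each possibility has finitely many lifts to a homomorphism $\bar\varphi\colon\pi_1(S)\to\Pi/\Lambda_q$.

For each $\bar\varphi$, we test the following conditions.
\begin{enumerate}[(i)]
\item $\bar\varphi$ is surjective, and $w\bar\varphi$ is the orientation character.
\item For one of the two orientations of the covering, its class is the image of $\alpha$.
\item $\bar\varphi$ lifts to a homomorphism to $\Pi$ for which all circles have good monodromy.
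\end{enumerate}
Conditions (i) and (ii) are decidable. For (iii), lifts of the generators are parametrised by elements of $\Lambda_q$, and the surface relation is a linear equation in these parameters. An element that acts on the $p_j$-line by a translation is good if and only if the translation is zero, which is another linear equation. One that acts by a reflection is good if and only if it is odd, and this does not depend on the parameters. So (iii) is a system of linear equations over $\Z$, and is decidable.

If $\hS$ has a layering, a minimal one passes these tests. Conversely, if some $\bar\varphi$ passes them, then its lift has class $\alpha$ by Lemma~\ref{inject}, and $\hS$ has a layering by Lemmas~\ref{upgrade} and~\ref{transfer}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th2} and~\ref{th3}]
By Lemmas~\ref{reform} and~\ref{layer}, in both settings the question is whether $\hS$ has a layering. In the Borsuk-Ulam setting, $-\chi(M)=2\|\hS\|$ and $m=2h$. Part~(a) of Theorem~\ref{th2} follows from the definition of $N$ and Proposition~\ref{lower}, and part~(b) is Proposition~\ref{upper}. For part~(c), we have $\|\hS\|\geq35$. Propositions~\ref{lower}, \ref{upper} and~\ref{sharp} decide every case except~\eqref{rest}, and Proposition~\ref{algo} decides that one.

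In the coincidence setting, $-\chi(M)=\|\hS\|$ and $m=h$, and the same propositions give the three parts with the constants $24$ and $35$. If $M$ is orientable of genus $g\geq19$, then $\|\hS\|=2g-2\geq35$, and the proof of Theorem~\ref{th1} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $S$ be orientable of genus $n\geq2$, with standard generators $c_1,d_1,\dots,c_n,d_n$, and let $m>0$ be even. Generators that are not mentioned are sent to $1$. In the Borsuk-Ulam setting, put
\[
\rho(c_1)=(b,1)\sigma,\qquad\rho(d_1)=\rho(c_2)=(a^2,1),\qquad\rho(d_2)=(b^{m+1},1)\sigma .
\]
Then $\rho[c_1,d_1]=(a^{-2},a^2)=\rho[c_2,d_2]^{-1}$, so $\rho$ is a homomorphism. It defines a double covering $M$ of genus $g=2n-1$, independent of $m$, and a class $\beta\in[M,\K]$. The group $T$ is generated by the reflections in $\frac12$ and $\frac{m+1}2$. We may take the integer levels to be copies of the separating curve $[c_1,d_1]$.

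In the coincidence setting, take $M=S$ and $g=n$, and put
\[
\rho(c_1)=(a^2,a^2),\qquad\rho(d_1)=(ab^m,1),\qquad\rho(c_2)=(b,b).
\]
Here $T=m\Z$, and we may take the integer levels to be copies of $c_1$.

In both cases all integer heights are ordinary, and $D=(2\Z)^2\rtimes\{\pm I\}$. All elements of $D$ are even, and we may take $u=(2,2)$ and $v=(2,-2)$. We have $\gamma=[u]=[v]\neq0$ in $H_1(D)=\Lambda/2\Lambda\oplus\Z_2$. So $\kappa=2$, and $N=0$ by Lemma~\ref{nielsen}. Proposition~\ref{lower} shows that there is no layering whenever $m\geq g$.
\end{proof}

\end{document}
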